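# Semi-isogenous mixed surfaces: the algorithm, and the irregular classification without a computer

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let C be a smooth complex projective curve. Let G be a finite subgroup of Aut(C)²⋊Z₂ in which H = G∩Aut(C)² has index 2. If H acts freely on C×C, then X = (C×C)/G is a *semi-isogenous mixed surface*. As in [CF], we assume that H acts faithfully on each factor.

**Previous results.** The main result of Cancian and Frapporti [CF] is an algorithm producing all such surfaces with given p_g, q and K². Running it in MAGMA for p_g = q and K² > 0, they found:

- 15 families of general type with q = 0, assuming |H| ≤ 2000 and |H| ≠ 1024 (their Theorem A);
- 35 families with q = 1 (Theorem B);
- 9 families with q = 2 (Theorem C), and one with q = 3.

The irregular cases with K² = 8 are due to Carnovale–Polizzi [CP] and Penegini [Pe]. Later work of Pignatelli [Pi] and Frapporti [Fr] takes the computed lists as input. I know of no other proof of these lists.

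**Theorem 1.** *The semi-isogenous mixed surfaces with g(C) ≥ 2 and given p_g, q, K² form finitely many families. The algorithm of §2 lists each family exactly once.*

**Theorem 2.** *Every semi-isogenous mixed surface with p_g = q ≥ 1 is of general type. The numbers of families are as follows, and no other invariants occur.*

| K² | 8 | 7 | 6 | 4 | 2 | total |
|---|---|---|---|---|---|---|
| q = 1 | 3 | 2 | 12 | 2 | 16 | 35 |
| q = 2 | 1 | 1 | 3 | 1 | 3 | 9 |
| q = 3 | 0 | 0 | 1 | 0 | 0 | 1 |

*The families are described explicitly in §§4–5.*

**What is new.** The proof of Theorem 1 shortens that of [CF]. It needs only two computations on C×C and Hurwitz's bound.

The main simplification is in Theorem 2, where two observations replace the machine search through groups, extensions, generating vectors and Hurwitz orbits. First, if p_g = q = 1, the elements of H with fixed points on C, other than 1, form a union of cosets of the commutator subgroup. Second, χ = 1 forces an automorphism to invert all but two, or all but four, elements of a subgroup of index at most 2. The proof uses no computer and no group database. It also removes the hypothesis K² > 0.

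**What is not done.** Theorem A is the output of a run of the algorithm, and I do not replace that run by a hand proof. Section 7 recovers the geometric data tabulated in Theorems B and C, except the values of H₁(X,Z) for q = 1. Groups are described by generators and relations rather than by database numbers.

We write D_m for the dihedral group of order 2m, [a,b] = aba⁻¹b⁻¹, and H′ for the commutator subgroup.

## 2. The algorithm

Call the elements of G∖H *outer*. Fix an outer u and put φ(g) = ugu⁻¹. Change the coordinate on the second factor so that u(x,y) has first coordinate y. This gives Catanese's normal form [Ca, Proposition 3.16]:

g(x,y) = (gx, φ(g)y) for g∈H, and u(x,y) = (y, u²x).

Conversely, these formulas define an action for any faithful action of H on C and any G containing H with index 2.

The G-invariant holomorphic 1-forms on C×C correspond to the H-invariant ones on C, so C/H has genus q. By Riemann's existence theorem, the cover C → C/H is given by its marked base curve and a *generating vector*. This is a tuple (a₁,b₁,…,a_q,b_q; h₁,…,h_r) generating H, with ∏[aᵢ,bᵢ]∏hⱼ = 1 and hⱼ of order mⱼ ≥ 2.

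Let Σ be the set of nontrivial elements of H with a fixed point on C. These are the nontrivial conjugates of powers of the hⱼ. The group H acts freely on C×C exactly when

Σ ∩ φ(Σ) = ∅. (1)

As in [CF], a *family* is a class of data (G, H, vector) under isomorphisms and *Hurwitz moves*, that is, the action of the mapping class group of the marked base.

Put n = |H| and β = g(C)−1, and let t be the number of outer involutions. A nontrivial point stabilizer in G meets H trivially, so it is generated by an outer involution. Each outer involution fixes the graph of an automorphism of C. Hence X is smooth, and C×C → X is simply ramified along a disjoint union R of t graphs.

A graph has canonical degree 4β. Its self-intersection and its Euler number are both −2β. Therefore

2n·K² = (K_{C×C}−R)² = 8β²−10βt,

2n·e(X) = e(C×C)+e(R) = 4β²−2βt.

By Noether's formula, these equations are equivalent to

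β²/n = 10χ−K², βt/n = 8χ−K². (2)

If g(C) = 0, then H = 1 and X = P². If g(C) = 1, then χ = K² = 0. From now on β ≥ 1. The Riemann–Hurwitz formula reads

2β/n = 2q−2+∑(1−1/mⱼ). (3)

**The algorithm.** Put χ = 1−q+p_g.

1. For each integer β with 1 ≤ β ≤ 84(10χ−K²), compute n and t from (2).
2. List the pairs H ⊂ G of orders n and 2n having t outer involutions.
3. List their generating vectors satisfying (1) and (3), and keep one datum from each class.

**Proof of Theorem 1.** Hurwitz's bound n ≤ 84β and (2) give the range in step 1, so no surface is missed. Each datum listed gives a surface with the required invariants, again by (2). Equation (3) bounds r, so all the lists are finite. The classes are computable because the mapping class group has an explicit finite set of generators. ∎

The search can be pruned using d = β−t. By (1), the group ⟨φ(hⱼ)⟩ acts freely on C, so mⱼ divides β. Also by (1), no element of Σ commutes with an outer element. Thus ⟨hⱼ⟩ permutes the outer involutions freely, and mⱼ divides t. Together with (2) and (3), this gives

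(2q−2)d + ∑(d−d/mⱼ) = 4χ, with every mⱼ dividing d. (4)

In §§4–6 we have χ = 1, so d = 2n/β > 0. An irregular surface with K² > 0 is of general type, so for Theorem 2 it suffices to list the families.

## 3. Automorphisms inverting many elements

The bound in the next lemma is classical, and its equality case was studied by Miller [Mi].

**Lemma 3.** *Let J be a nonabelian subgroup of index 2 in a finite group Ĵ. At most 3|J|/4 elements of Ĵ∖J are involutions. If equality holds, then the centre Z of J has index 4, J′ = ⟨c⟩ has order 2, and the remaining elements of Ĵ∖J form a coset Zu, where*

u² = c, uju⁻¹ = j⁻¹ for j∈Z, uju⁻¹ = j⁻¹c for j∈J∖Z. (5)

*Conversely, (5) defines such an extension whenever the centre of J has index 4.*

**Proof.** Let σ∈Ĵ∖J be an involution, and let I be the set of elements of J that it inverts. The involutions outside J form the set Iσ. If g, g′ and gg′ lie in I, then g and g′ commute. So the centralizer of g∈I contains I∩g⁻¹I, which has at least 2|I|−|J| elements.

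Suppose |I| ≥ 3|J|/4, and take g∈I noncentral. Its centralizer has at most |J|/2 elements. Hence |I| = 3|J|/4, and the centralizer has index 2 and lies in I. In particular it is abelian.

The same holds for an element g′∈I not commuting with g. The two centralizers have intersection Z and union I. Put c = [g,g′] and u = gg′σ. Then u inverts Z and u² = c. The last relation in (5) follows from (ju)² = 1 for j∉Z.

For the converse, the identity (jj′)⁻¹ = j⁻¹j′⁻¹[j,j′] shows that (5) defines an automorphism of J. It fixes c and its square is the identity, so the extension exists. ∎

## 4. The case q ≥ 2

By (4), r = 0 and (q,d) is (3,1) or (2,2).

If q = 3, then t = 2n−1 ≤ n, so n = 1. Thus X is the symmetric square of a genus 3 curve, and K² = 6.

If q = 2, then β = n, t = n−2 and K² = 10−n. Suppose H is abelian. Then t is either 0 or the order of the subgroup inverted by φ. So n ≤ 4, and the pairs H ⊂ G are

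Z₂ ⊂ Z₄, Z₃ ⊂ Z₆, Z₄ ⊂ Z₄×Z₂, Z₂² ⊂ D₄.

If H is nonabelian, Lemma 3 gives n ≤ 8 and determines G when n = 8. The group S₃ has trivial centre and only inner automorphisms. So the pairs are

S₃ ⊂ S₃×Z₂, D₄ ⊂ D₄×Z₂, Q₈ ⊂ Q₈∘Z₄ (central product).

It remains to classify the vectors (a₁,b₁,a₂,b₂). The Hurwitz moves induce all of Sp₄(Z) on homology, and they include aᵢ ↦ aᵢbᵢ and bᵢ ↦ bᵢaᵢ.

- **H cyclic.** Sp₄(Z) is transitive on the vectors, so each of the three pairs gives one family.
- **H = Z₂².** A vector is a pair of independent classes in H¹(C/H, F₂). By Witt's theorem there are two families, distinguished by the cup product.
- **H = S₃.** Arrange that only a₁ is odd. The relation forces b₁ = 1, and we can move (a₂,b₂) to ((123),1). There is one family.
- **H = D₄ or Q₈,** with centre ⟨c⟩. The relation says that the cup product for H/⟨c⟩ vanishes. So we can reach (i, c^α, j, c^γ), where i, j are standard generators and i² = c. The move b₁ ↦ b₁a₁² removes α. For Q₈ we remove γ in the same way, leaving one family. For D₄, γ is the image of the fundamental class in H₂(D₄,Z) = Z₂, computed as the product of the commutators of lifts to D₈. So there are two families.

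This gives nine families.

## 5. The case q = 1: the groups

**Lemma 4.** *If p_g = q = 1, then Σ is a union of cosets of H′, and Σ∩H′ = ∅.*

**Proof.** Let v_ρ be the multiplicity of an irreducible representation ρ in V = H⁰(C,K_C). We use the Chevalley–Weil formula (see [FG, Theorem 2.8]). For a base of genus 1 and ρ nontrivial, it says that v_ρ = ∑θ. Here 0 ≤ θ < 1, and e^{2πiθ} runs over the eigenvalues, with multiplicity, of ρ(h₁),…,ρ(h_r), or of their inverses, according to convention.

If dim ρ > 1, some ρ(hⱼ) is nontrivial, since otherwise ρ(H) would be abelian. Hence v_ρ ≥ 1.

Let ρ* be the dual of ρ∘φ. The H-invariant part of H⁰(K_{C×C}) = V⊗V is a direct sum of blocks indexed by ρ, of dimension v_ρ·v_{ρ*}. The element u exchanges the blocks of ρ and ρ*. So if ρ ≠ ρ*, then v_ρ·v_{ρ*} ≤ p_g = 1.

It follows that v_ρ = v_{ρ*} whenever dim ρ > 1. Such a ρ therefore has the same multiplicity as ρ∘φ in H¹(C,ℂ) = V⊕V̄. Thus

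f(g) = tr(φ(g) | H¹) − tr(g | H¹)

is a combination of one-dimensional characters, and so is constant on cosets of H′.

For g ≠ 1, the Lefschetz formula gives f(g) = |Fix(g)|−|Fix(φ(g))|. By (1), this is positive exactly on Σ. Finally, f(1) = 0. ∎

Since h₁⋯h_r∈H′, the lemma excludes r = 1. So (4) leaves three types:

| (mⱼ) | d | β | t | K² |
|---|---|---|---|---|
| (2,2,2,2) | 2 | n | n−2 | 10−n |
| (3,3) | 3 | 2n/3 | 2n/3−3 | 10−4n/9 |
| (2,2) | 4 | n/2 | n/2−4 | 10−n/4 |

We now classify the *triples* (G,H,Σ). Section 6 shows that each gives exactly one family.

Put h = h_r and M = H/H′. The group T = M/⟨h⟩ is generated by two elements. By Lemma 4 and (1), the images of h and φ(h) generate distinct nontrivial subgroups of M.

Let J and P be the kernel and image of the homomorphism H → M given by g ↦ gφ(g). If t > 0, take u to be an involution σ. The set I of elements of H inverted by σ lies in J, so

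t = |I| ≤ |J| = n/|P|. (6)

**Type (2,2,2,2).** Since t = n−2, the pair H ⊂ G is one of those in §4. Only for Z₂² ⊂ D₄ does φ move a conjugacy class of involutions. This gives one triple, with Σ = {h} and K² = 6.

**Type (3,3).** Here 9 divides n and |P| ≥ 3, so (6) gives n = 9. Then H = Z₃² has the basis h, φ(h), which σ exchanges. This gives one triple, with K² = 6.

In both cases a vector exists with (a₁,b₁) = (φ(h),1).

**Type (2,2).** This occupies the rest of the section. Here 4 divides n, n ≥ 8, and |P| is even. The set Σ = hH′ consists of involutions, so h inverts H′ and H′ is abelian. Put z = hφ(h).

Conversely, suppose H = ⟨a,b,h⟩, where h is an involution inverting H′. Suppose also that φ(h)∉hH′ and t = n/2−4. Then (a, b; [a,b]⁻¹h, h) is a vector giving p_g = q = 1. This shows that each triple found below occurs.

### 5.1. n = 8: three triples

Here t = 0, and H has more than one involution.

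- **H = Z₂³.** We have P = ⟨z⟩. The element u² is fixed by φ, and lies outside P because t = 0. So h, φ(h), u² is a basis, and this determines G.
- **H = ⟨a⟩×⟨h⟩ = Z₄×Z₂.** We have φ(h) = ha², and φ² = 1 forces φ(a) = a^{±1}. Replacing a by ah if necessary gives φ(a) = a. Then P = ⟨a²⟩, and we may take u² = a.
- **H = D₄.** Since φ is not inner, we can choose u to exchange two generating reflections. Then u² is the central involution, and G is semidihedral.

The first two cases also show the following. If an automorphism φ of order 2 of an abelian group of order 8 moves an involution, then g ↦ gφ(g) has image of order 2.

### 5.2. n > 8 and H abelian: five triples

Equality holds in (6), so (n,|P|) is (12,6) or (16,4).

For n = 12, we have H = ⟨h,φ(h)⟩×Z₃ with φ trivial on Z₃. This is one triple.

For n = 16 we have t = 4. The group H is noncyclic and has at most three generators, which leaves four cases.

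- **H = Z₄².** Write h = a². Then a, φ(a) is a basis, which φ exchanges.
- **H = ⟨a⟩×⟨h⟩ = Z₈×Z₂.** We have φ(h) = ha⁴, and φ² = 1 forces φ(a)∈⟨a⟩. Replacing a by ah if necessary gives φ(a) = a^{±1}. Then t = 4 forces φ(a) = a.
- **H = Z₄×Z₂², with a of order 4 and z ≠ a².** Then H = ⟨a⟩×⟨h,φ(h)⟩, and φ² = 1 gives φ(a)∈a^{±1}⟨z⟩. As in the previous case, we arrange φ(a) = a.
- **H = Z₄×Z₂², with z = a².** Write φ(a) = ab. Then b² = 1 and φ(b) = b. Also b∉⟨z⟩, because P = ⟨z,b⟩ has order 4. So H = ⟨a⟩×⟨b⟩×⟨h⟩, and φ is determined.

### 5.3. n > 8 and H nonabelian: twenty-five triples

Suppose |P| ≥ 4. Then (6) gives n ≤ 16, so |M| ≤ 8. Since z∈J∖H′, we have |M| ≥ 2|P|. Hence |M| = 8, contradicting the last remark of §5.1.

Therefore |P| = 2 and H = J⋊⟨h⟩, and **σ inverts all but four elements of J.**

We identify T with J/H′. The element z centralizes H′ and is inverted by both h and σ. So L = ⟨H′,z⟩ is an abelian subgroup of J, of order 2|H′|, inverted by h. Both J and L depend only on the triple.

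**(a) J abelian: seven triples.** Here I is a subgroup, so |J|−4 divides the even number |J|. Thus |J| is 6 or 8.

If |J| = 6, then J = L and H = D₆. Also I = ⟨z⟩ has order 2, so φ is trivial on J. This is one triple, with n = 12.

Let |J| = 8. If J = L, then H′ = J² has order 4, so J = ⟨z⟩ = I, which is false. Hence H′ = ⟨c⟩ has order 2, I = L, and φ(a) = a⁻¹c for a∈J∖L. The triple is determined by z², a² and [a,h].

- If z² = 1, then L is central in H, so [a,h] = c. The element a² is one of 1, c, z, zc.
- If z² = c, replace a by az if necessary to get [a,h] = 1. Then a² is 1 or c.

These six alternatives do not depend on the choices of σ, h and a. In each, the prescribed actions of h and σ on J commute, square to the identity and invert z. So φ(h) = hz extends φ to an involution of H, and all six occur, with n = 16.

**(b) J nonabelian: eighteen triples.** Lemma 3 gives |J|−4 ≤ 3|J|/4, so |J| ≤ 16. Since L is a proper subgroup of J, |H′| is 2, 3 or 4.

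*Suppose |H′| = 3.* Then |J| = 12, and G is the semidirect product of H′ with a Sylow 2-subgroup (T×⟨h⟩)⋊⟨σ⟩. In this subgroup σ inverts T and sends h to hz. On H′, the element h acts by inversion and T acts with kernel ⟨z⟩. After multiplying σ by an element of T, we may assume that σ acts trivially on H′.

So there are two triples with n = 24, one for T = Z₄ and one for T = Z₂². Both have t = 3+3+1+1 = 8, as required.

*In the other two cases |J| = 16.* This is clear if |H′| = 4. If |H′| = 2, the function Q(j) = jφ(j)∈H′ satisfies

Q(jj′) = Q(j)Q(j′)[j,j′].

It therefore induces a nondegenerate quadratic form on T/T² = F₂². Such a form is nonzero on one or three vectors. So 4 equals |J|/4 or 3|J|/4, and |J| = 16.

Thus n = 32, and equality holds in Lemma 3 for Ĵ = ⟨J,σ⟩. Take u, c and Z from that lemma, and redefine z by huh = zu. This does not change z modulo H′. Since h preserves the coset Zu, we have z∈Z. Hence Z = ⟨c,z⟩ ⊂ L and Z∩H′ = ⟨c⟩.

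The group G = Ĵ⋊⟨h⟩ is determined by J, z and the action of h on J. Conversely, an automorphism of J with square 1 that inverts z extends to one of Ĵ with square 1, by u ↦ zu.

*Suppose |H′| = 2.* Then T = Z₄×Z₂. Lift a basis to a, b∈J, with a lifting the element of order 4. The element h both centralizes and inverts a²∈Z. Hence

a⁴ = 1, [a,b] = c, b² = c^μ, z = a²c^ζ, [a,h] = c^α, [b,h] = c^λ.

All sixteen values of (μ,ζ,α,λ)∈F₂⁴ occur. For a given triple, they depend only on the basis of T.

The changes of basis are generated by a ↦ a⁻¹, b ↦ a²b and a ↦ ab. The first two change no parameter. The third sends (ζ,α) to (ζ+μ+1, α+λ), and so has four fixed points. There are 4+12/2 = **10** triples.

*Suppose |H′| = 4.* Take a∈J∖L and write hah = ak. The four-group L/⟨c⟩ is central in H/⟨c⟩, so H′ = ⟨c,k⟩. Then k∈L∖Z, so [a,k] = c.

Since h inverts a²∈Z, we have a⁻² = (ak)² = a²k²c, that is, k² = a⁴c. So the triple is determined by z²∈⟨c⟩ and a²∈Z. The same equation shows that, for any such choice, a ↦ ak together with inversion on L defines an involution of J.

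- If z² = 1, then k² = c and Z is central in G. Neither z nor a² depends on the choices of u, h and a. So a² = 1, c, z, zc give **4** triples.
- If z² = c, replacing a by az multiplies a² by c. So a² = 1, z give **2** triples, distinguished by T.

Altogether, type (2,2) has 3, 2, 10, 2, 16 triples with n = 8, 12, 16, 24, 32, that is, with K² = 8, 7, 6, 4, 2. The other two types bring the total to 35.

## 6. Each triple gives one family

Fix a triple and h∈Σ. In all three types, every element of Σ is conjugate to some hⱼ. After permuting the branch points and conjugating, we may therefore assume h_r = h. The vector is then determined by (a,b) = (a₁,b₁).

Each of the substitutions

b ↦ ba, a ↦ ab, b ↦ hab, a ↦ h⁻¹ba

preserves the word h[a,b] up to conjugacy. With the corresponding conjugation of h₁,…,h_{r−1}, each is a Hurwitz move (a Dehn twist).

On commuting pairs, the first two moves generate SL₂(Z). By Euclid's algorithm, this group is transitive on the generating pairs of Z_m and of Z₂×Z_m. Every T above has one of these forms. Modulo H′, the other two moves let us multiply a or b by h.

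So *the image of (a,b) in M can be moved to any pair generating T*. This settles the case of abelian H.

For nonabelian H we have h² = 1, and we also use the composite moves

b ↦ (ha)²ba⁻², a ↦ (hb)²ab⁻². (7)

**H′ = ⟨c⟩ of order 2.** We must connect the four pairs (acⁱ, bcʲ). If h is central, then [a,b] = c and the four pairs are conjugate. Otherwise, arrange that neither a nor b commutes with h. The moves (7) are then b ↦ bc and a ↦ ac.

**|H′| = 3.** The centralizer A of H′ in H is Z₆, Z₁₂ or Z₂×Z₆, and H = A⋊⟨h⟩. Arrange a, b∈A. Since h normalizes every subgroup of A, the elements a and b generate A. Now SL₂(Z) is transitive on such pairs.

**|H′| = 4.** Arrange a∈J∖L and b∈zH′. The first move in (7) is b ↦ kcb.

If z² = 1, then kc generates H′, so we reach b = z. If z² = c, we reach b∈{z,zc}. Replacing u by zu replaces z by zc, so again we may assume b = z. The move a ↦ ab then lets us arrange a²∈{1,z}.

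In either case a, b, h, u satisfy defining relations for G that depend only on the triple. So any two vectors are equivalent.

This completes the proof of Theorem 2. ∎

## 7. The geometric data in the tables

This section is not needed for Theorems 1 and 2.

### Fundamental group

Let ψ: Γ → H be the monodromy on the orbifold fundamental group of C/H, and let π = π₁(C) be its kernel. The lifts of G to the bidisc form the preimage Λ of G in Γ≀Z₂.

By Armstrong's theorem [Ar], used as in [CF], π₁(X) is the quotient of Λ by the subgroup generated by the elements with fixed points. The nontrivial such elements are the outer involutions. Those over a given element of G are conjugate under π×1, so this yields a finite presentation.

If u² = 1, then π₁(X) is the quotient of {(s,s′) : ψ(s′) = φψ(s)} by the normal closure of its elements of the form (s,s⁻¹). In all cases, adding the two coordinates defines a *sum map* π₁(X) → Γ^{ab}.

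### Branch curves and Albanese fibres

A conjugacy class of s outer involutions gives a branch curve of genus 1+βs/n and self-intersection −4βs/n. The classes are read off from y(ju)y⁻¹ = yjφ(y)⁻¹u.

For q = 1, let F be a general fibre of the map X → C/H that adds the two coordinates. Its pullback to C×C has canonical degree 4βn and meets each graph in 4n points. Hence K·F = 2d.

The number e of components of F is the index of the image of π₁(X) in π₁(C/H). By the description of Λ, this is the index in H of the subgroup generated by Σ and the squares of outer elements (compare [Pi]). So g_alb = 1+d/e.

In the table, the four-digit strings are representatives μζαλ from §5.3(b).

| Families | Genera of branch curves | g_alb |
|---|---|---|
| q = 2, H = Z₂; Z₃; Z₄; Z₂² | none; 2; (2,2); 3 | |
| q = 2, H = S₃; D₄; Q₈ | (2,4); (2,2,3,3); (3,3,3) | |
| type (2,2,2,2); type (3,3) | 3; 3 | 3; 4 |
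| type (2,2), n = 8; 12; 24 | none; 2; (2,4) | 5; 5; 3 |
| n = 16: second and third cases of §5.2, and z² = 1, a²∈{c,zc} in §5.3(a) | (2,2) | 3 |
| n = 16: the other six | 3 | 3 |
| 0001, 1001, 1100, 1110 | (3,3,3) | 2 |
| 0000, 0010, 1000, 1010, 1101 | (2,2,3,3) | 2 |
| 0011 | (2,2,2,2,3) | 2 |
| H′ of order 4, (z²,a²) = (1,1) | (2,2,3,3) | 3 |
| (z²,a²) = (1,c), (c,1) | (3,3,3) | 3 |
| (z²,a²) = (1,z), (c,z) | (3,5) | 3 |
| (z²,a²) = (1,zc) | (2,2,5) | 3 |

These values agree with [CF].

### Homology for q = 2

The torsion of H₁(X,Z) is the kernel of the sum map to Γ^{ab} = Z⁴. The groups π×1 and 1×π have the same image in H₁(X,Z), and it is a quotient of U = π/[π,Γ].

By the five-term exact sequence, U has rank 4 and torsion subgroup

(π∩Γ′)/[π,Γ] = H₂(H)/ψ_*H₂(Γ).

Here H₂(H) is Z₂ for H = Z₂² and D₄, and is zero for the other groups of §4. So U is torsion free, except in the two families whose invariant in §4 vanishes. There its torsion is Z₂.

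*If n = 2,* then Γ′×Γ′ dies in H₁(X,Z), so we compute in Γ^{ab}≀Z₂. On the image of Λ, the sum map has kernel {(v,−v)}. The commutator subgroup is {(v,−v) : ψ(v) = 1}. So H₁(X,Z) = Z⁴×Z₂.

*If n = 3 or 4,* the kernel of the sum map is generated by Γ′×Γ′ and the relators (s,s⁻¹). So the torsion is a quotient of that of U, and H₁(X,Z) = Z⁴ outside the exceptional family.

In that family ψ lifts to ψ̃: Γ → D₄, and φ lifts to the automorphism φ̃ exchanging two generating reflections. The character (s,s′) ↦ ψ̃(s′)⁻¹φ̃ψ̃(s) kills the relators but not Γ′×1. So H₁(X,Z) = Z⁴×Z₂.

*If n = 6 or 8,* the outer involutions generate G. Then π×π surjects onto π₁(X), where (s,1) = (1,s). So π₁(X) is abelian and is a quotient of U.

In the exceptional family take φ = 1. The torsion of U is generated by the commutator of lifts s, s′ of c and of a reflection. The relators for s, s′ and ss′ kill it. Thus π₁(X) = Z⁴ in all these families.

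### Minimality

We condense the Hodge index argument of [CF]. Let B be the branch locus and δ = 8−K². Then B² = −4δ and K·B = 6δ.

The double cover (C×C)/H of X is covered by the bidisc, so it has no curves of geometric genus at most 1. Hence every rational curve on X has intersection number at least 6 with B.

Suppose X admits j successive blow-downs, with total exceptional divisors Eᵢ. Put D = K−∑Eᵢ and B̃ = B+∑(Eᵢ·B)Eᵢ. As B has no rational component, 0 ≤ D·B̃ ≤ 6(δ−j). The Hodge index theorem gives

(8−δ+j)(36j−4δ) ≤ D²·B̃² ≤ 36(δ−j)².

This fails for j = 1 and δ ≤ 2, for j = 2 and δ = 4, and for j = 3 and δ = 6. So X is minimal if K² ≥ 6. It admits at most one blow-down if K² = 4, and at most two if K² = 2.

Debarre [De] proved that K² ≥ 2p_g for minimal irregular surfaces of general type. For q = 2 and K² = 2, the minimal model therefore has K² = 4. For q = 1 and K² = 2, the étale double cover (C×C)/Ĵ has K² = 4 and p_g = 3, so X is not minimal.

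Finally let q = 2 and K² = 4. Choose outer involutions u, v, w generating G. The vector (u,u,v,v,w,w) defines a G-cover C → P¹, and C → C/H is étale over a genus 2 curve.

The graph of u in C×C is G-invariant with quotient P¹. Its image in X has self-intersection −2β/(2n) = −1. Since there is only one family, the minimal model always has K² = 5.
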